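\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Convolution on convex hypersurfaces]{Convolution with affine surface measure on convex hypersurfaces, without a multiplicity hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be convolution with affine surface measure on a convex hypersurface in $\R^d$. The endpoint bound $T:L^{(d+1)/d}\to L^{d+1}$ is known when the hypersurface is smooth and nondegenerate, or when few of its translates pass through $d$ generic points. We prove it, in every dimension and with no such hypothesis, for all smooth convex hypersurfaces of finite type and for all strictly convex hypersurfaces whose Gaussian curvature is bounded above and below. The latter need not be $C^2$. Both results are cases of a weighted inequality for hypersurfaces with balanced caps. For arbitrary convex hypersurfaces we obtain an $L^{(d+2)/d}\to L^{d+2}$ bound, using a form of the inflation argument of Christ and Stovall in which convexity replaces B\'ezout's theorem.
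\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $n=d-1$. Let $\phi$ be a convex function on an open convex set $\Omega\subset\R^n$, and put $\Gamma(t)=(t,\phi(t))$. To a measurable weight $w\ge0$ we associate the operator
\[
T_wf(x)=\int_\Omega f(x-\Gamma(t))\,w(t)\,dt .
\]
By Aleksandrov's theorem, $K=\det D^2\phi$ exists almost everywhere, and the choice $w=K^{1/(d+1)}$ gives convolution with affine surface measure. We are interested in the inequality
\begin{equation}\label{endpoint}
\|T_wf\|_{L^{d+1}(\R^d)}\le C\|f\|_{L^{(d+1)/d}(\R^d)} .
\end{equation}

On a compact piece of a smooth hypersurface with $K>0$, this is the theorem of Littman and Strichartz \cite{Li,Str}. Oberlin \cite{Ob} proved the restricted weak type form of \eqref{endpoint} for affine surface measure, allowing $K$ to vanish. He assumed a multiplicity bound, which says in effect that boundedly many translates of the hypersurface pass through $d$ generic points. For algebraic hypersurfaces this follows from B\'ezout's theorem. The question left by his work is whether convexity can take its place.

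In this article we show that it can for a large class of convex hypersurfaces, including all smooth ones of finite type and all strictly convex ones of pinched curvature. For arbitrary convex hypersurfaces we prove two weaker statements. We do not settle the question in that generality.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$ for an admissible constant $C$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Lebesgue measure is $|\cdot|$, and $\B$ is the closed unit ball of $\R^n$. Points of $\R^d$ are written $(t,z)$ or $(x',x_d)$, and frequencies are written $\xi=(\xi',\xi_d)$.

\section{Statement of Results}

We begin with the example that limits all such estimates. Suppose that $\phi$ is strictly convex and $C^1$, and set
\[
D(t,t')=\phi(t')-\phi(t)-\nabla\phi(t)\cdot(t'-t),\qquad S(t,h)=\{t'\in\Omega: D(t,t')\le h\}.
\]
The convex set $S(t,h)$ is the \emph{section} with center $t$ and height $h$. The part of the graph above it lies in a convex set of volume $h|S(t,h)|$. For $0<s<1$ let
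\begin{equation}\label{pq}
p=\frac2{1+s},\qquad q=p'=\frac2{1-s}.
\end{equation}
As we recall in \S\ref{sec:examples}, if $T_w$ maps $L^p$ to $L^q$, then
\begin{equation}\label{knapp}
\int_{S(t,h)}w\lesssim\bigl(h|S(t,h)|\bigr)^s
\end{equation}
for all compact sections. The exponents in \eqref{endpoint} correspond to $s=n/(n+2)$.

We call $\phi$ \emph{quasi-symmetric} if it is strictly convex and $C^1$ and, for some $\theta\ge1$,
\begin{equation}\label{qs}
D(t',t)\le\theta D(t,t')\qquad\text{for all }t,t'\in\Omega .
\end{equation}
This forces each section to be roughly balanced about its center. Our main theorem says that, for such $\phi$, the pointwise form of \eqref{knapp} is sufficient. It covers two cases. In the \emph{local case}, $Q$ is a compact subset of $\Omega$ and $h_0>0$. In the \emph{global case}, $Q=\Omega=\R^n$ and $h_0=\infty$.

\begin{thm}\label{main}
Let $\phi$ be quasi-symmetric and let $0<s<1$. Suppose that $w$ vanishes off $Q$ and that
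\begin{equation}\label{hyp}
w(t)\,|S(t,h)|\le\bigl(h|S(t,h)|\bigr)^s\qquad\text{for }t\in Q,\ 0<h<h_0 .
\end{equation}
Then $T_w$ is bounded from $L^p(\R^d)$ to $L^q(\R^d)$, with $p,q$ as in \eqref{pq}. In the global case, the norm is bounded in terms of $d$, $s$ and $\theta$ alone.
\end{thm}

For affine surface measure, \eqref{hyp} reads
\begin{equation}\label{affhyp}
K(t)\,|S(t,h)|^2\le h^n ,
\end{equation}
and a constant factor on the right is harmless. This gives our answer to the question above.

\begin{cor}\label{affine}
Inequality \eqref{endpoint} holds with $w=K^{1/(d+1)}\chi_Q$, for every compact $Q\subset\Omega$, in each of the following situations.
\begin{enumerate}
\item[(i)] The function $\phi$ is strictly convex, and there are constants $0<c_1\le c_2$ such that $c_1|U|\le|\partial\phi(U)|\le c_2|U|$ for all Borel sets $U\subset\Omega$.
\item[(ii)] The function $\phi$ is $C^\infty$, and no line is tangent to its graph to infinite order.
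\end{enumerate}
If (i) holds with $\Omega=\R^n$, then one may take $Q=\R^n$, and the constant depends only on $d$ and $c_2/c_1$.
\end{cor}

Here $\partial\phi$ is the subdifferential. Situation (i) includes, locally, every convex $C^2$ hypersurface with positive curvature. It also allows the individual principal curvatures to be unbounded.

For ordinary surface measure, the necessary and sufficient conditions coincide.

\begin{cor}\label{surface}
Let $\phi$ be quasi-symmetric, let $\alpha>0$, and put $q=2+2\alpha$. Then $T_{\chi_Q}$ maps $L^{q'}$ to $L^q$ for every compact $Q\subset\Omega$ if and only if $|S(t,h)|=O(h^\alpha)$ as $h\to0$, locally uniformly in $t$.
\end{cor}

Our last two results assume only convexity. The first is a qualitative form of \eqref{endpoint}.

\begin{cor}\label{lusin}
For every convex $\phi$ there is a weight that satisfies \eqref{endpoint} and is positive almost everywhere on $\{K>0\}$. Every weight satisfying \eqref{endpoint} is bounded almost everywhere by a constant multiple of $K^{1/(d+1)}$.
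\end{cor}

\begin{thm}\label{general}
Let $\phi$ be any convex function whose gradient lies almost everywhere in a compact convex set $V$. Then, with $w=K^{2/(d+2)}$,
\[
\|T_wf\|_{d+2}\le C_d\,|V|^{1/(d+2)}\,\|f\|_{(d+2)/d}.
\]
\end{thm}

In particular, this bound holds for surface measure on any Lipschitz convex graph with $K\ge c>0$ almost everywhere. The point $(\frac d{d+2},\frac1{d+2})$ lies on the segment from $(0,0)$ to $(\frac d{d+1},\frac1{d+1})$, so it is on the boundary of the region of boundedness for the sphere. It stops short of the vertex.

\section{Some context}

There are two established routes to \eqref{endpoint}. The first uses the decay of the Fourier transform of surface measure, and stationary phase requires a number of derivatives that grows with $d$. For smooth convex hypersurfaces of finite type, Bruna, Nagel and Wainger \cite{BNW} bounded this decay by the size of the caps, and Iosevich, Sawyer and Seeger \cite{ISS} studied the resulting $L^p\to L^q$ estimates. Corollary \ref{surface} shows that the caps still govern the estimates on the line of duality when no smoothness beyond \eqref{qs} is assumed. For the affine weight this route calls for damped oscillatory integrals, as in \cite{CDMM}.

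The second route changes variables in a product of several copies of the operator. It was taken by Oberlin \cite{Ob} and by Gressman \cite{Gr}, who obtained strong type bounds under a multiplicity hypothesis and treated convex curves in the plane. These are the results closest to ours. The dependence of such endpoint arguments on algebraic structure is discussed in \cite{Gr2}. Necessary conditions like \eqref{knapp} appear in \cite{Ob} and, for very general measures, in \cite{Fr}. To our knowledge, both parts of Corollary \ref{affine} are new when $d\ge4$.

Our proof of Theorem \ref{main} may be compared with the description of quasi-extremal pairs of sets given by Christ \cite{Ch} for the paraboloid and by Stovall \cite{St} for the sphere. A pair $(E,F)$ that nearly saturates \eqref{endpoint} is comparable to a pair of $\rho$-neighborhoods of dual ellipsoids, where $\rho^{d+1}\sim|E||F|$. Thus only one size of cap matters for a given pair, namely the caps of volume $(|E||F|)^{1/2}$.

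We show that the hypersurface may be thickened until its caps have that volume. The cost of thickening a cap is carried by the ellipsoid dual to it, and the costs can be added because the dual ellipsoids are nearly disjoint. Theorem \ref{general} follows \cite{Ch,St}, combining an inflation bound with approximation by an ellipsoid.

Several further ingredients are borrowed. Condition \eqref{qs} is a form of the engulfing property from the theory of the Monge--Amp\`ere equation \cite{GH,FM}, and the facts in \S\ref{sec:setup} are familiar there. Approximating a rough object more finely at higher frequencies is standard for wave equations \cite{Sm}. Splitting a positive kernel into high and low frequencies is used in incidence geometry \cite{GSW}. Bounding the integral of a determinant by the volume of a gradient image goes back to Aleksandrov; see \cite{Se} for related inequalities. The step that lets us dispense with Fourier decay is in \S\ref{sec:onecell}, where positivity is used to absorb the approximation errors into the quantity being estimated.

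\section{Basic examples}\label{sec:examples}

In this section we deduce the corollaries from Theorem \ref{main}.

First note that if $\phi$ is strictly convex and $C^1$, then sections with centers in a compact subset of $\Omega$ shrink uniformly to points as $h\to0$. Indeed, for each small $r>0$, $D(t,t+u)$ is bounded below for such $t$ and $|u|=r$, and sections are convex.

\subsection{Caps}
Suppose that $T_w:L^p\to L^q$ is bounded, and let $\cC\subset\R^d$ be a convex body. On $\cC$ we have $T_w\chi_{\cC-\cC}\ge\int_{\Gamma^{-1}(\cC)}w$. Since $|\cC-\cC|\lesssim|\cC|$ and $1/p-1/q=s$,
\begin{equation}\label{convextest}
\int_{\Gamma^{-1}(\cC)}w\lesssim|\cC|^s .
\end{equation}
Let $\cC$ be the region above $S(t,h)$ lying between the tangent plane at $\Gamma(t)$ and its vertical translate by $h$. This gives \eqref{knapp}.

\begin{proof}[Proof of Corollary \ref{surface}]
Put $s=\alpha/(1+\alpha)$. Then $|S|\lesssim(h|S|)^s$ is equivalent to $|S|\lesssim h^\alpha$. Sufficiency is Theorem \ref{main}. For necessity, apply \eqref{knapp} with $Q$ a compact neighborhood of the centers under consideration.
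\end{proof}

\subsection{Pinched curvature}
Assume (i) of Corollary \ref{affine}. We use the following results of Caffarelli \cite{Ca} and Guti\'errez and Huang \cite{GH}; see also \cite[Chapter 4]{Fi}. The function $\phi$ is $C^1$. There is $\theta=\theta(n,c_2/c_1)$ such that, whenever $S(t,2h)$ is a compact subset of $\Omega$,
\[
|S(t,h)|\le C_nc_1^{-1/2}h^{n/2},\qquad S(t,h)\subset S(t',\theta h)\quad\text{for all }t'\in S(t,h).
\]
Take $h=D(t,t')$ in the inclusion. This gives \eqref{qs} on all of $\R^n$ if $\Omega=\R^n$, and on a small ball about each point of $\Omega$ in general. As $K\le c_2$ almost everywhere, \eqref{affhyp} holds up to a constant. In the local case we cover $Q$ by finitely many small balls and apply Theorem \ref{main} to each.

\subsection{Finite type}
Assume (ii) of Corollary \ref{affine}; the following computation is as in \cite{BNW}. Near any given point there is an $m$ such that $\sum_{j=2}^m|\partial_e^j\phi(t)|\gtrsim1$ for all unit vectors $e$. Let $\psi(\lambda)=\partial_e^2\phi(t+\lambda e)\ge0$, and let $P$ be its Taylor polynomial of degree $m-2$ at $0$. On $[0,r]$ we have $\psi=|P|+O(r^{m-1})$, while
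\[
\sup_{[0,r]}|P|\sim\sum_{j=2}^m|\partial_e^j\phi(t)|\,r^{j-2}\gtrsim r^{m-2}.
\]
Moreover, $D(t,t+re)=\int_0^r(r-\lambda)\psi\,d\lambda$ and $D(t+re,t)=\int_0^r\lambda\psi\,d\lambda$. All norms on polynomials of degree $m-2$ are equivalent, so for small $r$,
\[
D(t,t+re)\sim D(t+re,t)\sim\sum_{j=2}^m|\partial_e^j\phi(t)|\,r^j .
\]
Hence $\phi$ is quasi-symmetric on small balls. The term $j=2$ shows that $S(t,h)-t\subset\{u:\langle D^2\phi(t)u,u\rangle\lesssim h\}$. This gives \eqref{affhyp} up to a constant and completes the proof of Corollary \ref{affine}.

\subsection{Arbitrary convex functions}

\begin{proof}[Proof of Corollary \ref{lusin}]
A convex function agrees with a $C^2$ function outside a set of arbitrarily small measure \cite{Al}. The two Hessians agree almost everywhere on the set of coincidence. So, up to a null set, $\{K>0\}$ is a countable union of compact sets $Q_i$ with the following property: on $Q_i$, $\phi$ agrees with a $C^2$ function whose Hessian is uniformly positive definite on an open ball containing $Q_i$. By Corollary \ref{affine}(i), each $\chi_{Q_i}$ satisfies \eqref{endpoint}. Hence so does $\sum_i\eps_i\chi_{Q_i}$, for small enough $\eps_i>0$.

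Conversely, let $w$ satisfy \eqref{endpoint}. It is locally integrable by \eqref{convextest}. Let $t$ be a Lebesgue point of $w$ at which $\phi$ has a second order expansion. For fixed $\eps>0$ and small $h$, we have $0\le D(t,t+u)\le h$ on the ellipsoid $\langle(D^2\phi(t)+\eps I)u,u\rangle\le h$. Apply \eqref{convextest} to the slab of height $h$ above this ellipsoid and let $h\to0$. We obtain $w(t)\lesssim\det(D^2\phi(t)+\eps I)^{1/(d+1)}$. Now let $\eps\to0$.
\end{proof}

\section{Setup for the proof of the main theorem}\label{sec:setup}

In \S\S\ref{sec:setup}--\ref{sec:proof}, $\phi$ is quasi-symmetric, and implicit constants depend only on $d$, $s$ and $\theta$ unless we say otherwise.

In the global case put $Q'=\R^n$. Every section is then compact, being a closed convex set that contains no ray. In the local case fix a compact $Q'\subset\Omega$ whose interior contains $Q$. Let $L=L(d,\theta)$ be large enough for the finitely many uses of compactness below. After decreasing $h_0$, we may assume that $S(t,Lh_0)$ is compact for $t\in Q'$ and is contained in $Q'$ for $t\in Q$.

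We will use the following remark twice. If $S(t,h)$ is compact, and a segment starting at $t$ satisfies $D(t,\cdot)\le h$ wherever it meets $\Omega$, then the whole segment lies in $S(t,h)$.

\begin{lem}\label{growth}
\begin{enumerate}
\item[(a)] If $t,t+u\in\Omega$ and $0<\lambda\le1$, then
\[
\lambda^{1+\theta}D(t,t+u)\le D(t,t+\lambda u)\le\lambda^{1+1/\theta}D(t,t+u).
\]
\item[(b)] If $t',t''\in S(t,h)$, then $D(t',t'')\lesssim h$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g(\lambda)=D(t,t+\lambda u)$. Then $\lambda g'(\lambda)=g(\lambda)+D(t+\lambda u,t)$, which lies between $(1+1/\theta)g(\lambda)$ and $(1+\theta)g(\lambda)$. Integrating gives (a).

For (b), let $\bar t$ be the midpoint of $t'$ and $t''$. Then
\[
D(\bar t,t')+D(\bar t,t'')=D(t,t')+D(t,t'')-2D(t,\bar t)\le2h .
\]
So $D(t',\bar t)\le2\theta h$, and (a) gives $D(t',t'')\le2^{2+\theta}\theta h$.
\end{proof}

Put $\kappa=n/(1+\theta)$.

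\begin{lem}\label{sections}
Let $t\in Q'$ and $0<h<h_0$.
\begin{enumerate}
\item[(a)] For $\lambda\ge1$, $|S(t,\lambda h)|\le\lambda^n|S(t,h)|$. For $\lambda\le1$, $|S(t,\lambda h)|\le\lambda^\kappa|S(t,h)|$.
\item[(b)] There are a constant $C_0=C_0(d,\theta)\ge1$ and an invertible matrix $A(t,h)$ such that
\[
t+A(t,h)\B\subset S(t,h)\subset t+C_0A(t,h)\B .
\]
\item[(c)] If $t'\in Q'\cap S(t,Ch)$ with $C\ge1$, then $A(t,h)^{-1}A(t',h)$ and its inverse have norm $O_C(1)$. In particular, $|S(t',h)|\sim_C|S(t,h)|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\lambda\ge1$, convexity of $D(t,\cdot)$ gives
\begin{equation}\label{dilate}
S(t,\lambda h)-t\subset\lambda\,(S(t,h)-t).
\end{equation}
For $\lambda\le1$, apply the lower bound in Lemma \ref{growth}(a) to the points $t+u$ on the boundary of $S(t,h)$. This gives $S(t,\lambda h)-t\subset\lambda^{1/(1+\theta)}(S(t,h)-t)$, and (a) follows.

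For (b), let $t+u\in S(t,h)$, and suppose that $t-\lambda u\in\Omega$ with $0\le\lambda\le1$. By Lemma \ref{growth}(a),
\[
D(t+u,t-\lambda u)\le2^{1+\theta}D(t+u,t)\lesssim h .
\]
So $t$ and $t-\lambda u$ lie in a common section of height $O(h)$, and Lemma \ref{growth}(b) gives $D(t,t-\lambda u)\lesssim h$. By the remark above, $t-u\in S(t,Ch)$. By \eqref{dilate}, $t-u/C\in S(t,h)$. Thus $S(t,h)-t$ is contained in a fixed dilate of the symmetric convex set $(S(t,h)-t)\cap(t-S(t,h))$, and (b) follows from John's theorem.

For (c), Lemma \ref{growth}(b) gives $S(t,h)\subset S(t',C'h)$. By (b) and \eqref{dilate}, a translate of $A(t,h)\B$ lies in $C'C_0A(t',h)\B$. By symmetry, so does $A(t,h)\B$ itself. The roles of $t$ and $t'$ can be exchanged because of \eqref{qs}.
\end{proof}

For each $H\in2^\Z$ with $H<h_0$, choose a maximal subset of $Q$ whose distinct points satisfy $D(t,t')+D(t',t)>H$. A \emph{cell} is a pair $\tau=(t_\tau,H)$ with $t_\tau$ in this subset. We write
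\[
S_\tau=S(t_\tau,H),\qquad A_\tau=A(t_\tau,H),\qquad \tilde S_\tau=t_\tau+3C_0A_\tau\B .
\]
By maximality, the sets $S_\tau$ of height $H$ cover $Q$. By Lemma \ref{growth}(a) and the remark above, $\tilde S_\tau\subset S(t_\tau,CH)\subset Q'$.

For a small constant $c$, the sections $S(t_\tau,cH)$ are pairwise disjoint, by \eqref{qs} and Lemma \ref{growth}(b). If $t\in\tilde S_\tau$, then $S(t_\tau,cH)$ lies in $S(t,C'H)$ and has measure $\gtrsim|S(t,H)|$. Therefore, for each $H$,
\begin{equation}\label{overlap}
\sum_{\tau\text{ of height }H}\chi_{\tilde S_\tau}\lesssim1,\qquad\text{and}\qquad |S(t,H)|\sim|S_\tau|\quad\text{for }t\in\tilde S_\tau .
\end{equation}

\section{The shape of the dual ellipsoids}

For $t\in Q'$ and $0<h<h_0$, define a norm on the space of slopes by
\[
\|\zeta\|_{t,h}=h^{-1}\sup_{t'\in S(t,h)}|\zeta\cdot(t'-t)|\sim h^{-1}|A(t,h)^T\zeta| .
\]
Its unit ball is comparable to the ellipsoid dual to $A(t,h)\B$. The two ellipsoids have the same axes, and corresponding radii have product $h$. The next lemma says that the dual ellipsoids, centered at the slopes $\nabla\phi(t)$, overlap very little.

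\begin{lem}\label{disjoint}
Fix an integer $N>n(1+\theta)$. For $0<h<h_0$, $\zeta\in\R^n$ and $\Lambda\ge1$,
\[
\int_{Q'}\bigl(1+\Lambda\|\nabla\phi(t)-\zeta\|_{t,h}\bigr)^{-N}\frac{dt}{|S(t,h)|}\lesssim\Lambda^{-\kappa}.
\]
\end{lem}

\begin{proof}
Let $P(R)=\{t\in Q':\|\nabla\phi(t)-\zeta\|_{t,h}\le R\}$. For $t,t'\in P(R)$, put
\[
\rho=D(t,t')+D(t',t)=(\nabla\phi(t')-\zeta)\cdot(t'-t)+(\nabla\phi(t)-\zeta)\cdot(t-t').
\]
If $\rho\le h$, then each of $t,t'$ lies in the section of height $h$ centered at the other, so $\rho\le2Rh$.

If $\rho>h$, let $\lambda=(h/\rho)^{\theta/(1+\theta)}$. By Lemma \ref{growth}(a), $t+\lambda(t'-t)\in S(t,h)$ and $t'+\lambda(t-t')\in S(t',h)$. Hence $\lambda\rho\le2Rh$, that is, $\rho\le(2R)^{1+\theta}h$.

Thus $P(R)\subset S(t,R^*h)$ for every $t\in P(R)$, where $R^*=\max(2R,(2R)^{1+\theta})$. By Lemma \ref{sections}(a), for every such $t$,
\[
|P(R)|\lesssim R^\kappa(1+R)^{n(1+\theta)-\kappa}\,|S(t,h)| .
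\]
It follows that
\[
\int_{P(R)}\frac{dt}{|S(t,h)|}\lesssim R^\kappa(1+R)^{n(1+\theta)-\kappa}.
\]
Take $R=2^j/\Lambda$, multiply by $2^{-jN}$, and sum over $j\ge0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Throughout this section, $\Psi$ denotes a continuous function on $\R^d$ with
\[
\Psi\ge0,\qquad\Psi\in L^1,\qquad\widehat\Psi\in L^1 .
\]

\subsection{Thickening one cell}\label{sec:onecell}

\begin{prop}\label{cell}
There are functions $m_\tau\ge0$ on $\R^d$, independent of $\Psi$, with the following properties. The sum over all cells of all heights satisfies $\sum_\tau m_\tau\lesssim1$. For each cell $\tau$ of height $H$,
\[
\int_{S_\tau}\Psi(\Gamma(t))\,dt\lesssim H^{-1}\int_{\tilde S_\tau\times\R}\Psi+|S_\tau|\int|\widehat\Psi|\,m_\tau\,d\xi .
\]
\end{prop}

\begin{proof}
Fix a smooth function $0\le\omega\le1$ that equals $1$ on $C_0\B$ and is supported in $2C_0\B$. Let $\omega_\tau(t)=\omega(A_\tau^{-1}(t-t_\tau))$, and define
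\[
G(z)=\int\Psi(t,\phi(t)+z)\,\omega_\tau(t)\,dt,\qquad U=\sup_{z\in\R}G(z).
\]
The function $G$ is nonnegative, bounded and continuous. The quantity to be estimated is at most $G(0)$, so it suffices to bound $U$.

Let $\eta$ be a Schwartz function on $\R$ such that $\hat\eta=1$ on $[-1,1]$ and $\hat\eta$ is supported in $[-2,2]$. Put $\lambda_k=2^k/H$, $\eta_k(z)=\lambda_k\eta(\lambda_kz)$ and $\psi_k=\eta_k-\eta_{k-1}$. For a constant $k_0$ to be chosen, we have pointwise
\begin{equation}\label{LP}
G=G*\eta_{k_0}+\sum_{k>k_0}G*\psi_k,\qquad |G*\eta_{k_0}|\lesssim2^{k_0}H^{-1}\int_{\tilde S_\tau\times\R}\Psi .
\end{equation}

\emph{Replacing $\phi$ by its tangent planes.} Put $a=1/(2\theta+1)$ and $r_k=2^{-(1-a)k}$, so that $r_k^{1+1/\theta}=2^{-(1+a)k}$. Fix a smooth $\beta\ge0$ supported in $\B$ with $\int\beta=1$, and let
\[
\beta_k(u)=|\det(r_kA_\tau)|^{-1}\beta\bigl((r_kA_\tau)^{-1}u\bigr).
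\]
Then
\begin{equation}\label{piece}
G*\psi_k(z)=\iiint\Psi(t,y)\,\psi_k(z+\phi(t)-y)\,\omega_\tau(t)\,\beta_k(t-t')\,dy\,dt\,dt' .
\end{equation}
On the support of the integrand, $t'\in\tilde S_\tau$. By Lemma \ref{sections}(c), $t-t'\in Cr_kA(t',H)\B$ there. If $k_0$ is large enough that $Cr_k\le1$, then Lemma \ref{growth}(a) gives
\[
0\le\lambda_kD(t',t)\lesssim\lambda_kr_k^{1+1/\theta}H=2^{-ak}.
\]
Let $I_k(z)$ be the integral \eqref{piece} with $\phi(t)$ replaced by
\[
\phi(t)-D(t',t)=\phi(t')+\nabla\phi(t')\cdot(t-t').
\]
By the mean value theorem, this changes the factor $\psi_k$ by at most
\[
C2^{-ak}\lambda_k\bigl(1+\lambda_k|z+\phi(t)-y|\bigr)^{-2}.
\]
Since $\Psi\ge0$ and $\int\beta_k=1$, the total change is controlled by $G$ itself:
\begin{equation}\label{error}
|G*\psi_k(z)-I_k(z)|\lesssim2^{-ak}\int G(y)\,\lambda_k(1+\lambda_k|z-y|)^{-2}\,dy\lesssim2^{-ak}U .
\end{equation}

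\emph{The flat pieces.} By Fourier inversion,
\[
|I_k(z)|\lesssim\int|\widehat\Psi(\xi)|\,|\hat\psi_k(\xi_d)|\int_{\tilde S_\tau}\Bigl|\int e^{i(\xi'+\xi_d\nabla\phi(t'))\cdot t}\,\omega_\tau(t)\beta_k(t-t')\,dt\Bigr|\,dt'\,d\xi .
\]
In the innermost integral substitute $t=t'+r_kA_\tau u$. The amplitude becomes a function supported in $\B$ with uniformly bounded derivatives. So this integral is
\[
O\Bigl(\bigl(1+r_k|A_\tau^T(\xi'+\xi_d\nabla\phi(t'))|\bigr)^{-N}\Bigr).
\]
On the support of $\hat\psi_k$ we have $\lambda_k/2\le|\xi_d|\le2\lambda_k$. With $\zeta(\xi)=-\xi'/\xi_d$, Lemma \ref{sections}(c) gives
\[
r_k|A_\tau^T(\xi'+\xi_d\nabla\phi(t'))|\sim2^{ak}\|\nabla\phi(t')-\zeta(\xi)\|_{t',H}.
\]
We therefore define
\[
m_\tau(\xi)=\sum_{\substack{k>k_0\\ \lambda_k/2\le|\xi_d|\le2\lambda_k}}\frac1{|S_\tau|}\int_{\tilde S_\tau}\bigl(1+2^{ak}\|\nabla\phi(t')-\zeta(\xi)\|_{t',H}\bigr)^{-N}dt' .
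\]
Combining this with \eqref{LP} and \eqref{error}, we obtain
\[
U\le C2^{k_0}H^{-1}\int_{\tilde S_\tau\times\R}\Psi+C|S_\tau|\int|\widehat\Psi|\,m_\tau+C2^{-ak_0}U .
\]
Choose $k_0=k_0(d,\theta)$ so that $C2^{-ak_0}\le\frac12$. As $U$ is finite, the last term can be absorbed.

\emph{Adding the costs.} Fix $\xi$. For each $k$, at most three heights $H$ satisfy $2^{k-1}\le H|\xi_d|\le2^{k+1}$. For each of these, \eqref{overlap} and Lemma \ref{disjoint} bound the sum of the $k$-th terms over all cells of height $H$ by $C2^{-a\kappa k}$. Summing in $k$ gives $\sum_\tau m_\tau(\xi)\lesssim1$.
\end{proof}

\subsection{Cells of a given volume}

\begin{prop}\label{level}
Under the hypotheses of Theorem \ref{main}, there are functions $M_v\ge0$, indexed by $v\in2^\Z$ and independent of $\Psi$, such that $\sup_\xi\sum_vM_v(\xi)<\infty$ and
\begin{equation}\label{trace}
\int\Psi(\Gamma(t))\,w(t)\,dt\lesssim v^{s-1}\int\Psi+v^s\int|\widehat\Psi|\,M_v\,d\xi
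\end{equation}
for every $v$. In the global case, $\sum_vM_v\lesssim1$.
\end{prop}

\begin{proof}
For $t\in Q'$, doubling $H$ multiplies $H|S(t,H)|$ by a factor between $2$ and $2^{n+1}$. Let $v_0=\infty$ in the global case. In the local case let $v_0$ be the infimum over $t\in Q$ of $H|S(t,H)|$, with $H$ the largest height of a cell. This is positive by \eqref{overlap}, since finitely many cells of that height cover $Q$.

Let $v\le v_0$. For each $t\in Q$ there is a height $H$ with $H|S(t,H)|\sim v$. Let $\cF_v$ be the family of cells with
\[
C^{-1}v\le H|S_\tau|\le Cv .
\]
If $C$ is large, \eqref{overlap} shows that the sets $S_\tau$, $\tau\in\cF_v$, cover $Q$. If $t\in\tilde S_\tau$ with $\tau\in\cF_v$, then $H|S(t,H)|\sim v$, which leaves $O(1)$ possible values of $H$. Hence
\[
\sum_{\tau\in\cF_v}\chi_{\tilde S_\tau}\lesssim1 .
\]
By \eqref{hyp} and \eqref{overlap}, on $S_\tau$ we have
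\[
w\lesssim v^s|S_\tau|^{-1}\sim v^{s-1}H .
\]
Summing Proposition \ref{cell} over $\cF_v$ now gives \eqref{trace} with $M_v=\sum_{\tau\in\cF_v}m_\tau$. Each cell belongs to $O(1)$ of the families $\cF_v$, so $\sum_{v\le v_0}M_v\lesssim1$.

The values $v>v_0$ occur only in the local case. There $w$ is bounded, by \eqref{hyp} and \eqref{overlap}, and hence integrable. Since $\|\Psi\|_\infty\lesssim\|\widehat\Psi\|_1$, we may take $M_v=v^{-s}\|w\|_1$. These constants are summable over $v>v_0$.
\end{proof}

\subsection{Conclusion of proof}
Let $f,g\ge0$ with $\|f\|_p=\|g\|_p=1$. Define
\[
E_j=\{2^j\le f^{p/2}<2^{j+1}\},\qquad F_k=\{2^k\le g^{p/2}<2^{k+1}\}.
\]
Then $\sum_j2^{2j}|E_j|\le1$ and $\sum_k2^{2k}|F_k|\le1$. The function
\[
\Psi_{jk}(x)=\int\chi_{E_j}(y)\chi_{F_k}(y+x)\,dy
\]
is continuous and nonnegative. Its integral is $|E_j||F_k|$, and $|\widehat\Psi_{jk}|=|\hat\chi_{E_j}||\hat\chi_{F_k}|$ is integrable. Since $2/p=1+s$,
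\[
\langle T_wf,g\rangle\lesssim\sum_{j,k}2^{(j+k)(1+s)}\int\Psi_{jk}(\Gamma(t))\,w(t)\,dt .
\]
Apply \eqref{trace} to $\Psi_{jk}$ with $v=2^{-j-k}$. When $f$ and $g$ are normalized characteristic functions, this is the volume $(|E||F|)^{1/2}$ predicted by the quasi-extremal pairs. We obtain
\[
\langle T_wf,g\rangle\lesssim\sum_{j,k}2^{2j}|E_j|\,2^{2k}|F_k|+\int\sum_{j,k}2^j|\hat\chi_{E_j}|\;2^k|\hat\chi_{F_k}|\;M_{2^{-j-k}}\,d\xi .
\]
The first sum is at most $1$. By Young's inequality on $\Z$, the integrand in the second term is at most
\[
\Bigl(\sum_vM_v\Bigr)\Bigl(\sum_j2^{2j}|\hat\chi_{E_j}|^2\Bigr)^{1/2}\Bigl(\sum_k2^{2k}|\hat\chi_{F_k}|^2\Bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem, its integral is $\lesssim\sup_\xi\sum_vM_v$. Since $q=p'$, Theorem \ref{main} follows. \qed

\section{Proof of Theorem \ref{general}}

In this section constants depend only on $d$. Replacing $\phi$ by the supremum of its tangent planes with slopes in $V$, we may assume that $\Omega=\R^n$. By positivity, it suffices to treat $f=g^{d/(d+2)}$ with $0\le g\in C_c^\infty(\R^d)$. Let $\nu(t)=(\nabla\phi(t),-1)$, and define the matrix
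\[
M(x)=\int g(x-\Gamma(t))\,\nu(t)\otimes\nu(t)\,dt .
\]

\subsection{Inflation bound}
Expanding the determinant gives
\[
\det M(x)=\frac1{d!}\int\det\bigl(\nu(t_1),\dots,\nu(t_d)\bigr)^2\prod_{i=1}^dg(x-\Gamma(t_i))\,dt_1\cdots dt_d .
\]
Up to sign, the determinant of the normals is the Jacobian of the inflation map $(x,t_1,\dots,t_d)\mapsto(x-\Gamma(t_i))_{i=1}^d$. With its first power, a change of variables would require a bound for the multiplicity of this map. With its square, convexity is enough, and we claim that
\begin{equation}\label{inflation}
\int\det M(x)\,dx\le d^{-1}|V|\,\|g\|_1^d .
\end{equation}

The function $\Phi(x)=\max(\phi(x')-x_d,0)$ is convex. Its gradient lies in the convex hull $\cC$ of $0$ and $V\times\{-1\}$, and $|\cC|=|V|/d$. So $u=g*\Phi$ is smooth and convex, and $\nabla u$ takes values in $\|g\|_1\,\cC$.

Let $\phi_\eps$ and $\Theta_\eps$ be standard mollifications of $\phi$ and of $\max(\cdot,0)$. Put $\Phi_\eps(x)=\Theta_\eps(\phi_\eps(x')-x_d)$ and $\nu_\eps=(\nabla\phi_\eps,-1)$. Since $\Theta_\eps'\ge0$ and $D^2\phi_\eps\ge0$,
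\[
D^2\Phi_\eps(x)\ge\Theta_\eps''(\phi_\eps(x')-x_d)\;\nu_\eps(x')\otimes\nu_\eps(x')
\]
as symmetric matrices. Convolve with $g$ and let $\eps\to0$. We have $\Phi_\eps\to\Phi$ uniformly, and $\nu_\eps\to\nu$ boundedly almost everywhere. Hence $D^2u\ge M\ge0$.

The gradient of a smooth convex function is injective on the set where its Hessian is invertible. Therefore
\[
\int\det M\le\int\det D^2u\le|\nabla u(\R^d)|\le\|g\|_1^d\,|\cC| ,
\]
which is \eqref{inflation}.

\subsection{Approximation by an ellipsoid}
Fix $x$ and put $m=\int g(x-\Gamma(t))\,dt$. If $m=0$, then $T_wf(x)=0$, so assume $m>0$. Let $\bar\zeta$ and $\Sigma$ be the mean and covariance matrix of $\nabla\phi(t)$ under the probability measure $m^{-1}g(x-\Gamma(t))\,dt$. Taking a Schur complement gives
\[
\det M(x)=m^d\det\Sigma .
\]
For $\eps>0$ put $\Sigma_\eps=\Sigma+\eps I$ and $W(t)=1+|\Sigma_\eps^{-1/2}(\nabla\phi(t)-\bar\zeta)|^2$. Then
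\[
\int g(x-\Gamma(t))\,W(t)\,dt\le(1+n)\,m .
\]
The measure $K\,dt$ is the absolutely continuous part of the Monge--Amp\`ere measure of $\phi$. Its image under $\nabla\phi$ is therefore at most Lebesgue measure. As $d>n$,
\[
\int KW^{-d/2}\,dt\le\int_{\R^n}\bigl(1+|\Sigma_\eps^{-1/2}\zeta|^2\bigr)^{-d/2}d\zeta\lesssim(\det\Sigma_\eps)^{1/2}.
\]
By H\"older's inequality,
\[
T_wf(x)=\int\bigl(g(x-\Gamma(t))\,W\bigr)^{\frac d{d+2}}\bigl(KW^{-d/2}\bigr)^{\frac2{d+2}}\,dt\lesssim\bigl(m^d\det\Sigma_\eps\bigr)^{\frac1{d+2}}.
\]
Letting $\eps\to0$ gives $T_wf(x)^{d+2}\lesssim\det M(x)$. We integrate in $x$ and use \eqref{inflation}. Since $\|g\|_1^d=\|f\|_{(d+2)/d}^{d+2}$, Theorem \ref{general} follows. \qed

\end{document}
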